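# $p$-Adic Models of Ultrametric Diffusion with Randomly Distributed Reaction Sinks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study ultrametric diffusion on a hierarchical energy landscape with reaction sinks scattered at random over the whole state space. The averaged survival probability is found at long times up to a factor tending to one. If the barriers grow at least linearly and the temperature is below a threshold, it is an explicit infinite product that depends on the sinks only through their density. For the linear landscape we obtain an asymptotically exact formula at every temperature and show that the threshold is sharp.

## 1 Introduction

Relaxation in glasses and proteins is often pictured as motion between hierarchically nested basins separated by a hierarchy of barriers. Such motion is modelled by diffusion in an ultrametric space [1], and $p$-adic analysis [2] gives it a convenient analytical form.

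Avetisov, Bikulov, Kozyrev and Osipov [3] coupled this diffusion to a reaction by adding a sink to the $p$-adic master equation. For a linear landscape and one sink, they found the Laplace transform of the survival probability and examined the kinetics numerically. Bikulov and Zubarev developed the model for CO rebinding to myoglobin [4]. They showed that one sink gives a power law with logarithmic oscillations [5], and extended this to general ultrametric spaces [6]. All these solutions use spherical symmetry about the sink.

The symmetry is lost when the reaction can take place in a finite fraction of the states. Trapping of this kind on ultrametric spaces was considered by Zumofen, Blumen and Klafter [7]. In Euclidean space, long-time survival is governed by rare regions free of sinks [8]. The theorem of Donsker and Varadhan [9] gives the leading term of the logarithm of the survival probability, and later work describes the geometry of these regions [10, 11]. On the hierarchical lattice, the closest rigorous result known to us is that of Kuttruf and Müller [12]. It gives the Lifshits exponent, that is, the leading term of the double logarithm of the density of states at the spectral edge.

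In this paper we determine the averaged survival probability $S(t)$ itself. Let $q$ be the fraction of states without a sink, and let $\rho_m$ be the transition rate between states at distance $p^m$. If $\rho_{m+1}\le p^{-1-\alpha}\rho_m$ with $\alpha>1$, we prove that

$$
\lim_{t\to\infty}\frac{S(t)}{\Pi(t)}=1,\qquad 
\Pi(t)=q\prod_{m=1}^{\infty}\left(q^{\,p^{m-1}}+e^{-tp^{m-1}\rho_m}\right)^{p-1}. \tag{1}
$$

For the linear landscape, $\alpha$ is proportional to the inverse temperature, and $\alpha>1$ is the range used for proteins [5]. For this landscape we also find $S(t)$ up to a factor $1+o(1)$ for every $\alpha>0$, in formula (28). The result is evaluated in terms of the mean lifetime for $\alpha>1/2$, and it shows that (1) fails for all $\alpha\le1$.

Section 2 introduces the model and the estimates used to solve it. Section 3 treats general landscapes and proves (1). Section 4 deals with the linear landscape at arbitrary temperature and describes its kinetic modes.

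## 2 Ultrametric diffusion with reaction sinks

### The master equation

Divide $Q_p$ into unit discs, called cells, which form the lattice $X=Q_p/Z_p$. Give the cell $c$ a sink of strength $V(c)\ge0$:

$$
\frac{\partial f(x,t)}{\partial t}=\int_{Q_p}\big(f(y,t)-f(x,t)\big)\rho(|x-y|_p)\,d\mu(y)-\sum_{c\in X}V(c)\,\Omega(|x-c|_p)\int_{c+Z_p}f(y,t)\,d\mu(y). \tag{2}
$$

Here $\Omega(|x|_p)$ is the indicator of $Z_p$, which we also take as the initial condition. If only $V(0)$ is nonzero, this is the sink of [3]. The solution is constant on cells, so (2) becomes

$$
\frac{df}{dt}=-(L+V)f,\qquad Lf(x)=\sum_{y\ne x}\rho(x,y)\big(f(x)-f(y)\big), \tag{3}
$$

where $\rho(x,y)=\rho_m>0$ for cells at distance $p^m$. We assume that for some $\alpha>0$

$$
\rho_{m+1}\le p^{-1-\alpha}\rho_m,\qquad m\ge1. \tag{4}
$$

For Arrhenius rates $\rho_m=w_0p^{-m}e^{-\mathcal H_m/k_BT}$, this says that the barriers $\mathcal H_m$ grow at least linearly. Equality gives the linear landscape of [3].

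The strengths $V(x)$ are independent and identically distributed in $\{0\}\cup[v,\infty)$, where $v>0$, and

$$\mathbb P(V(x)=0)=q=e^{-\nu}\in(0,1).$$

The averaged survival probability is $S(t)=\mathbb E\sum_xf(x,t)$. Positive constants $c,C$ depend only on the landscape, $\alpha$, $q$ and $v$, and may change from line to line. No upper bound on $V$ is used, so perfect sinks are included as a limit.

A ball of level $m$ consists of $p^m$ cells. We write $B_m(x)$ for the one containing $x$, and $B_m=B_m(0)$. Let $P_m$ be averaging over balls of level $m$, with $P_0=I$. For $U\subset X$, let $H_U$ be the restriction of $L+V$ to $U$ with absorption outside. Let $L_U$ be the operator obtained from $L$ by keeping only the jumps inside $U$. Put

$$
a_m=p^m(\rho_m-\rho_{m+1}),\qquad \lambda_m=(1-p^{-1})\sum_{i>m}p^i\rho_i .
$$

Then $L=\sum_ma_m(I-P_m)$, and $H_B=L_B+\lambda_m+V$ for a ball of level $m$. By (4), $a_m\asymp p^m\rho_m$ and $\lambda_m\asymp a_{m+1}$.

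### Passage to a bounded disc

Let $S_m(t)=p^{-m}\,\mathbb E\langle1,e^{-t(L_{B_m}+V)}1\rangle$ be the averaged survival probability for diffusion restricted to $B_m$. By symmetry, it is the same for every starting cell. We claim that

$$
e^{-t\lambda_m}S_m(t)\le S(t)\le S_m(t). \tag{5}
$$

The first inequality follows by killing the walk when it leaves $B_m$.

For the second we fold the walk onto $B_m$, as in [9]. The Feynman–Kac formula writes $S(t)$ as the average over paths of $\prod_x\varphi(u_x)$, where $u_x$ is the time spent at $x$ and $\varphi(u)=\mathbb Ee^{-uV(0)}$. Like any Laplace transform of a probability measure, $\varphi$ satisfies $\varphi(u)\varphi(u')\le\varphi(u+u')$. Hence the product can only increase when we discard the digits of $x$ that specify its ball of level $m$.

The folded walk, with its sinks, is governed by $H_{B_m}-\lambda_mP_m$. Put $F(s)=p^{-m}\langle1,e^{-sH_{B_m}}1\rangle$. Expanding in $\lambda_mP_m$ and using $F(s)F(s')\le F(s+s')$, we get

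$$
p^{-m}\langle1,e^{-t(H_{B_m}-\lambda_mP_m)}1\rangle\le\sum_{i\ge0}\frac{(t\lambda_m)^i}{i!}F(t)=e^{t\lambda_m}F(t).
$$

The mean of the right-hand side is $S_m(t)$.

### Solution technique

Let $U$ be a finite union of balls $B$ of level $j$. Dropping jumps gives the following inequalities between quadratic forms (compare the bracketing in [12]):

$$
H_U\ge\bigoplus_{B\subset U}(L_B+V),\qquad L_B\ge\sum_{m=1}^ja_m(I-P_m). \tag{6}
$$

If $\chi$ is the indicator of a set, then

$$
I-P_m+\chi\ge\tfrac12P_m\chi, \tag{7}
$$

where the right-hand side means multiplication by the function $\frac12P_m\chi$. Indeed, take a ball where $P_m\chi=d$. On the span of $\chi$ and $1-\chi$ the eigenvalues are $1\pm\sqrt{1-d}$, and on the orthogonal complement they are at least $1$.

Let $\eta$ be the indicator of the sinks. Since $V\ge c\sum_ma_m\eta$, inequalities (6) and (7) give, on a ball of level $j$,

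$$
L_B+V\ge cW_j,\qquad W_j=\sum_{m=1}^ja_mP_m\eta . \tag{8}
$$

We also need a bound on lifetimes. Suppose that $L_B+V\ge\gamma$ for every ball $B\subset U$ of level $j$, and put $\theta=\lambda_j^{-1}+\gamma^{-1}$. Then

$$
\|(H_U-E)^{-1}1\|_\infty\le2\theta\qquad\text{for }0\le E\le1/(2\theta). \tag{9}
$$

To see this, note that the walk changes its ball at rate $\lambda_j$ and enters each new ball uniformly. Its first stay has mean at most $1/\lambda_j$. During each later stay it lives for a mean time at most $1/(\lambda_j+\gamma)$, and survives with probability at most $\lambda_j/(\lambda_j+\gamma)$. Summing gives $\|H_U^{-1}1\|_\infty\le\theta$, and the Neumann series in $E$ gives (9).

## 3 Survival in a basin free of sinks

In this section we show that long-time survival is due to a union of balls of one level that contains no sinks at all. We then sum over such sets.

### Time scales and admissible sets

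For large $t$ define $n=n(t)$, $\varepsilon$ and $N$ by

$$
\sqrt{\rho_{n+1}\rho_{n+2}}<\nu/t\le\sqrt{\rho_n\rho_{n+1}},\qquad \varepsilon=p^n/t,\qquad N=n+\lceil2n/\alpha\rceil. \tag{10}
$$

Condition (4) gives $t\rho_n\ge\sqrt2\,\nu$, $t\rho_{n+2}\le\nu/\sqrt2$, and

$$
a_m\ge cp^{\alpha(n-m)}\varepsilon\quad(1\le m\le n),\qquad t\lambda_m\le Cp^{\,n-\alpha(m-n)}\quad(m>n). \tag{11}
$$

In particular, $\varepsilon\le Cp^{-\alpha n}$ and $t\lambda_N\to0$. Put $H=H_{B_N}$ and $Z=\langle1,e^{-tH}1\rangle$. By (5),

$$S(t)=(1+o(1))\,p^{-N}\mathbb EZ.$$

Let $E_0\le E_1\le\dots$ be the eigenvalues of $H$. Note that $Z\le p^Ne^{-tE_0}$.

A set $A\subset B_N$ has *type* $k$, $1\le k\le p$, if it is a union of $k$ balls of level $n$ lying in one ball of level $n+1$. For $y\notin A$, the rate $r(y)=\rho(x,y)$ is the same for all $x\in A$. Define

$$
\lambda(A)=\sum_{y\notin A}r(y)=\lambda_{n+1}+(p-k)p^n\rho_{n+1},\qquad \sigma(A)=|A|\sum_{y\notin A}r(y)^2. \tag{12}
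$$

If $t\rho_{n+1}<\nu/2$, only type $1$ is called *admissible*. If $t\rho_{n+1}>2\nu$, only type $p$ is admissible. Otherwise all types are admissible. For admissible $A$,

$$
\lambda(A)\le C\varepsilon,\qquad \max r\le C\varepsilon p^{-n},\qquad\sigma(A)\le C\varepsilon^2. \tag{13}
$$

With the convention $\rho(x,x)=\infty$, put

$$
\Phi=\sum_{y\in X}\min\{\nu,t\rho(0,y)\}.
$$

This is the minimum of $\nu|A|+t\lambda(A)$ over admissible sets, and $\nu p^n\le\Phi\le Cp^n$.

Fix $A$ and write $O=B_N\setminus A$. Let $E_A$ be the lowest eigenvalue of $H$ after the sinks in $A$ have been removed. Put $\Delta=\lambda(A)-E_A$; the trial function $1_A$ shows that $\Delta\ge0$.

Choose $b$ with $n^2\le p^b<pn^2$, and call the balls of level $b$ *blocks*. A block is *poor* if its fraction of sinks is less than $(1-q)/2$. By Hoeffding's inequality this has probability at most $e^{-c_1p^b}$, where $c_1=(1-q)^2/2$. Let $\mathbb E_*$ be expectation conditioned on the absence of poor blocks in $O$. This condition fails with probability at most $p^Ne^{-c_1n^2}$.

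We shall prove that, for every $\alpha>0$,

$$
S(t)=(1+o(1))\sum_{A\ni0,\ A\text{ admissible}}q^{|A|}\,\mathbb E_*e^{-tE_A}. \tag{14}
$$

The sum is at least $e^{-\Phi}$. By symmetry, it equals $p^{-N}\sum_A|A|q^{|A|}\mathbb E_*e^{-tE_A}$, where $A$ now runs over all admissible sets.

### Elimination of the exterior and the lower bound

For $E$ below the spectrum of $H_O$, introduce the increasing function

$$R(E)=|A|\langle r,(H_O-E)^{-1}r\rangle.$$

Minimizing $\langle f,(H-E)f\rangle$ over the values of $f$ on $O$ leaves the following form on $A$:

$$
\langle f,(L_A+V+\lambda(A)-E)f\rangle-R(E)|A|^{-1}\langle1_A,f\rangle^2.
$$

Let $\mu$ be the lowest eigenvalue of $L_A+V$. If $E_0$ and $\lambda(A)$ lie below the spectrum of $H_O$, it follows that

$$
E_0\ge\lambda(A)+\mu-R(E_0),\qquad E_A=\lambda(A)-R(E_A). \tag{15}
$$

If, in addition, $A$ has no sinks, the ground state of $H$ is proportional to

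$$
\psi_A=1_A+|A|(H_O-E_A)^{-1}r\ \ge0. \tag{16}
$$

By (8), a block $B$ that is not poor satisfies $L_B+V\ge1/M$, where $M=C/a_b$. By (11), $\varepsilon M\le Cn^{2\alpha}p^{-\alpha n}\to0$. Thus, if $O$ has no poor blocks, then $H_O\ge1/M$ and

$$
0\le t\Delta\le2tM\sigma(A)\le Cp^n\varepsilon M\le Cn^{2\alpha}p^{n(1-\alpha)}. \tag{17}
$$

Consider the event that $A$ has no sinks and $O$ has no poor blocks. These events are disjoint for different $A$, because every block of a sink-free set is poor. On such an event,

$$
Z\ge\frac{\langle1,\psi_A\rangle^2}{\|\psi_A\|^2}e^{-tE_A}\ge\frac{|A|}{1+4M^2\sigma(A)}\,e^{-tE_A}=(1-o(1))|A|e^{-tE_A}.
$$

Averaging and summing over $A$ proves the lower bound in (14).

For the upper bound we fix a large integer $\ell$, then a small $\delta>0$, and then let $t\to\infty$. The constants $c,C$ do not depend on $\ell$ or $\delta$.

### Location of the basin

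We first coarse-grain the sinks, in the spirit of the enlargement of obstacles [10]. Let $h=\lfloor n/2\rfloor$. Let $D\subset B_N$ be the union of those balls of level $h$ whose fraction of sinks is at most $1/n$.

A given ball belongs to $D$ with probability $e^{-(\nu-o(1))p^h}$. For fixed $C_1$, there are only $e^{o(p^n)}$ unions of such balls with volume at most $C_1p^n$. Hence $\mathbb P(|D|>C_1p^n)\le e^{-2\Phi}$ for a suitable integer $C_1$. At a cost $2p^Ne^{-2\Phi}$ in $\mathbb EZ$, we may therefore assume that $|D|\le C_1p^n$ and $tE_0\le2\Phi$.

Let $\psi$ be the normalized ground state. By (6) and (8), $H\ge(ca_h/n)1_{B_N\setminus D}$. Therefore

$$\|\psi-\psi1_D\|^2\le CnE_0/a_h\le Cnp^{-\alpha n/2}\to0.$$

Put $J(x,y)=\min\{t\rho(x,y),2\nu\}$, and define

$$
\mathcal E(f)=\tfrac12\sum_{x,y\in X}J(x,y)\big(f(x)-f(y)\big)^2,\qquad\Theta(D)=\min\{\mathcal E(f):\|f\|=1,\ \operatorname{supp}f\subset D\}.
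$$

The form $\mathcal E$ has norm at most $4\Phi$, so $tE_0\ge\mathcal E(\psi)\ge\Theta(D)-o(p^n)$. Consequently, the sets $D$ with $\nu|D|+\Theta(D)>\Phi+\delta^2p^n$ together contribute at most $e^{-\Phi-\delta^2p^n/2}$ to $\mathbb EZ$. This is negligible.

We claim that each remaining $D$ satisfies $|D\triangle A|\le C\delta p^n$ for some admissible $A$. Let $f$ attain $\Theta(D)$. Since $\sum_y\min\{\nu,J(x,y)\}=\Phi$ for every $x$, we have

$$
\delta^2p^n\ge\nu|D|+\Theta(D)-\Phi=\sum_{x\in D}f(x)^2e(x)+\tfrac12\sum_{x,y\in D}J(x,y)\big(f(x)-f(y)\big)^2, \tag{18}
$$

where

$$
e(x)=\sum_{y\in D}\big(\nu-J(x,y)\big)_++\sum_{y\notin D}\big(J(x,y)-\nu\big)_+ .
$$

Let $G=\{x\in D:e(x)\le\delta p^n\}$. Then $\|f1_{D\setminus G}\|^2\le\delta$, so $G$ is not empty. We have $J(x,\cdot)\ge\sqrt2\,\nu$ on $B_n(x)$ and $J(x,\cdot)\le\nu/\sqrt2$ outside $B_{n+1}(x)$. Hence, for $x\in G$,

$$
|B_n(x)\setminus D|\le C\delta p^n,\qquad|D\setminus B_{n+1}(x)|\le C\delta p^n .
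$$

For small $\delta$, this forces $G$ to lie in one ball $B$ of level $n+1$.

If $t\rho_{n+1}<\nu/2$, the definition of $e(x)$ proves the claim with $A=B_n(x)$ for any $x\in G$. If $t\rho_{n+1}>2\nu$, it proves the claim with $A=B$.

In the remaining case, let $A$ be the union of the balls of level $n$ that meet $G$. It suffices to bound the volume of $D'=(D\cap B)\setminus A$. By (18) and the triangle inequality in $\ell^2(G\times D')$,

$$
\delta^2p^n\ge\frac\nu2\Big(|D'|^{1/2}\|f1_G\|-|G|^{1/2}\|f1_{D'}\|\Big)^2 .
$$

Here $\|f1_G\|^2\ge1-\delta$, $\|f1_{D'}\|^2\le\delta$ and $|G|\le p^{n+1}$. Thus $|D'|\le C\delta p^n$, and the claim follows.

Now fix $A$ with $|D\triangle A|\le C\delta p^n$. It contains at most $C\delta p^n$ sinks. Put $j=n-\ell$. For small $\delta$, every ball $B\subset O$ of level $j$ has at least half of its cells outside $D$. Also, $a_h/(na_j)\to\infty$. Using (7) at level $h$ and then at level $j$, we obtain

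$$
L_B+V\ge a_j(I-P_j)+ca_hP_h\eta\ge a_j\big(I-P_j+1_{B\setminus D}\big)\ge a_j/4 .
$$

Let $\Gamma$ be the event that $L_B+V\ge a_j/4$ for all these balls. It depends only on the sinks in $O$.

Choose $E^*=C\varepsilon$ larger than both $2\Phi/t$ and $\lambda(A)$. By (11), $a_j$ and $\lambda_j$ are at least $cp^{\alpha\ell}\varepsilon$. For large $\ell$, inequalities (8), (9) and (13) give, on $\Gamma$ and for $0\le E\le E^*$,

$$
H_O-E\ge c(W_j+a_j),\qquad R'(E)\le1,\qquad\langle1,(H_O-E)^{-1}r\rangle\le Cp^{-\alpha\ell}. \tag{19}
$$

### Sinks inside the basin

The operator $L_A$ is diagonal with respect to the projections $Q_m=P_{m-1}-P_m$, $1\le m\le n+1$. Here, on $\ell^2(A)$, we replace $P_{n+1}$ by averaging over $A$. For $m\le n$, the eigenvalue on the range of $Q_m$ is at least $p^m\rho_m$. For $m=n+1$ it is $|A|\rho_{n+1}$, and this range is trivial if $k=1$. Admissibility and (11) give

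$$
L_A\ge c\varepsilon\sum_{m=1}^{n+1}p^{\alpha(n-m)}Q_m. \tag{20}
$$

Suppose that $A$ contains $s\ge1$ sinks. Put $u=\eta1_A/s$ and $\beta=\frac12\min\{\alpha,1\}$. Then

$$\|Q_mu\|^2\le\|P_{m-1}u\|_\infty\le\min\{s^{-1},p^{1-m}\}\le Cs^{\beta-1}p^{-\beta m}.$$

Let $f$ be a function on $A$ with mean $\bar f$. Since $\beta<\alpha$, the Cauchy–Schwarz inequality and (20) give

$$
\big(\langle u,f\rangle-\bar f\big)^2\le C\varepsilon^{-1}s^{\beta-1}p^{-\beta n}\langle f,L_Af\rangle .
$$

We also have $\langle u,f\rangle^2\le\langle f,Vf\rangle/(vs)$, $\varepsilon p^{\beta n}\le C$, and $\|f-\bar f\|^2\le C\varepsilon^{-1}\langle f,L_Af\rangle$. Substituting these bounds in $\|f\|^2=|A|\bar f^2+\|f-\bar f\|^2$, we find

$$
t\mu\ge cs\,(p^n/s)^\beta. \tag{21}
$$

On $\Gamma\cap\{E_0\le E^*\}$, we have $E_0\ge E_A$, and (15) and (19) give

$$E_0-E_A\ge\mu-\big(R(E_0)-R(E_A)\big)\ge\mu-(E_0-E_A).$$

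Thus $E_0\ge E_A+\mu/2$. The probability of exactly $s$ sinks in $A$ is at most $q^{|A|}(Cp^n/s)^s$. Hence the configurations with $1\le s\le C\delta p^n$ contribute at most

$$
q^{|A|}\,\mathbb E[e^{-tE_A};\Gamma]\cdot p^N\sum_{1\le s\le C\delta p^n}\exp\Big\{s\ln\frac{Cp^n}{s}-cs\Big(\frac{p^n}{s}\Big)^\beta\Big\}.
$$

For small $\delta$, every term of the sum is at most $\exp(-cp^{\beta n})$. So the last factor, including $p^N$, tends to zero.

Suppose next that $A$ has no sinks. The coupling between $A$ and $O$ vanishes on functions with $\langle1_A,f\rangle=0$. By (20) and the min–max principle, $tE_1\ge tE_A+cp^n$ on $\Gamma$. By (16) and (19),

$$\langle1,\psi_A\rangle^2/\|\psi_A\|^2\le|A|(1+Cp^{-\alpha\ell}).$$

Combining the two cases, the total contribution of $A$ to $\mathbb EZ$ is at most

$$
\big(1+Cp^{-\alpha\ell}+o(1)\big)\,|A|\,q^{|A|}\,\mathbb E[e^{-tE_A};\Gamma]. \tag{22}
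$$

### Poor blocks outside the basin

It remains to show that $\mathbb E[e^{t\Delta};\Gamma]\le(1+o(1))\mathbb E_*e^{t\Delta}$. Let $\mathcal P$ be the union of the poor blocks in $O$. A tilde will mark quantities computed with $\mathcal P$ made absorbing.

On $\Gamma$, put $E=E_A$, and define

$$u=(H_O-E)^{-1}r,\qquad \tilde u=(H_{O\setminus\mathcal P}-E)^{-1}r,$$

with $\tilde u=0$ on $\mathcal P$. Then

$$
(H_O-E)(u-\tilde u)=z,\qquad z(x)=1_{\mathcal P}(x)\Big(r(x)+\sum_{y\in O\setminus\mathcal P}\rho(x,y)\tilde u(y)\Big).
$$

Applying (9) at level $b$ gives $\tilde u\le C\max r/\lambda_b$, and so $0\le z\le C\max r$. Since $\tilde E_A\ge E_A$ and $\langle\tilde u,z\rangle=0$,

$$
\Delta-\tilde\Delta\le R(E)-\tilde R(E)=|A|\langle u,z\rangle=|A|\langle z,(H_O-E)^{-1}z\rangle .
$$

Call a ball of level $m\ge b$ *bad* if more than half of it lies in $\mathcal P$. Let $N_m$ be the number of bad balls of level $m$ in $O$.

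For $x\in\mathcal P$, take the largest $m<j$ such that $B_b(x),\dots,B_m(x)$ are all bad. Either $m+1=j$, or $B_{m+1}(x)$ has a fraction of sinks at least $(1-q)/4$. In both cases $W_j(x)+a_j\ge ca_{m+1}$. Thus (13) and (19) give

$$
t(\Delta-\tilde\Delta)\le C\varepsilon Y,\qquad Y=\sum_{m=b}^{j-1}\frac{p^mN_m}{a_{m+1}}. \tag{23}
$$

The quantity $Y$ depends only on $\mathcal P$. Given $\mathcal P$, the other blocks are independent and are conditioned not to be poor. Filling $\mathcal P$ with independent blocks of this kind, instead of absorbing ones, can only lower the eigenvalue. Therefore $\mathbb E[e^{t\tilde\Delta}\mid\mathcal P]\le\mathbb E_*e^{t\Delta}$, and

$$
\mathbb E[e^{t\Delta};\Gamma]\le\mathbb E_*e^{t\Delta}\cdot\mathbb Ee^{C\varepsilon Y}.
$$

Balls of a given level $m$ are bad independently, each with probability at most $(2e^{-c_1p^b/2})^{p^{m-b}}\le e^{-c_1p^m/4}$. Apply Hölder's inequality across the levels with the weights

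$$w_m=(1-p^{-\alpha/2})p^{-\alpha(j-1-m)/2},$$

whose sum is less than one. By (11), for large $\ell$,

$$
\frac{C\varepsilon p^m}{a_{m+1}w_m}\le Cp^{-\alpha\ell}p^m\le\frac{c_1p^m}{8}.
$$

Hence

$$\ln\mathbb Ee^{C\varepsilon Y}\le\sum_mw_mp^Ne^{-c_1p^m/8}\le p^Ne^{-c_1n^2/8}\to0.$$

Summing (22) over $A$, and letting first $t$ and then $\ell$ tend to infinity, completes the proof of (14).

### The product formula

There are $\binom{p-1}{k-1}$ sets of type $k$ containing the origin. Summing over all types gives

$$
\sum_{A\ni0}q^{|A|}e^{-t\lambda(A)}=q^{p^n}e^{-t\lambda_{n+1}}\big(q^{p^n}+e^{-tp^n\rho_{n+1}}\big)^{p-1}. \tag{24}
$$

The inadmissible types make up a fraction $O(e^{-\nu p^n/2})$ of this sum.

In the product (1), the first summand dominates in each factor with $m\le n$, and the second dominates for $m\ge n+2$. The relative errors are at most $\exp(-cp^{n+\alpha(n-m)})$ and $\exp(-cp^m)$ respectively, and their sum tends to zero. So (24) equals $(1+o(1))\Pi(t)$.

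For $\alpha>1$, the bound (17) tends to zero, and **(14) becomes the product formula (1)**. For every $\alpha>0$, the same bound gives

$$
\ln S(t)=-\Phi+O\big(1+n^{2\alpha}p^{n(1-\alpha)}\big). \tag{25}
$$

Formula (1) also identifies the surviving trajectories. Consider the event that the balls of level $n$ visited by time $t$ form an admissible set with no sinks. The walk stays in $A$ with probability $e^{-t\lambda(A)}$. Given this, it misses a specified ball of $A$ with probability at most $e^{-\nu p^n/2}$. Thus the event has probability $(1+o(1))\Pi(t)$, and for $\alpha>1$ it accounts for almost all survival.

This event is confined to $B_{n+1}$. Together with (5), this gives the result for a bounded disc, the setting of [3]: if $\alpha>1$, then $S_m(t)=(1+o(1))e^{t\lambda_m}\Pi(t)$ uniformly in $m>n(t)$.

## 4 Reaction kinetics on the linear hierarchical landscape

Let $\rho_m=w_0p^{-(1+\alpha)m}$. Then $p^n\asymp t^{1/(1+\alpha)}$, $\varepsilon\asymp p^{-\alpha n}$ and $M\asymp n^{2\alpha}$. The estimates (13) and (17) now hold for every type. Since $t\Delta=o(p^n)$, the sum in (14) can be extended to all types.

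Moreover, $\Phi(t)=\min_m(\nu p^m+t\lambda_m)$, so $\Phi(p^{1+\alpha}t)=p\Phi(t)$ for large $t$. By (25), the decay is a stretched exponential with exponent $1/(1+\alpha)$ and a logarithmically periodic coefficient. We now compute the factor that remains when $\alpha\le1$.

### Cumulant expansion

We use a standard criterion from the theory of cluster expansions (compare [13]), and include its proof.

Let $\xi_i$ be finitely many independent random variables. For each nonempty set $Q$ of indices, let $\Psi_Q$ be a bounded complex function of $(\xi_i)_{i\in Q}$. Then

$$
\max_i\sum_{Q\ni i}4^{|Q|}\|\Psi_Q\|_\infty\le\tfrac12\quad\Longrightarrow\quad\mathbb E\exp\sum_Q\Psi_Q\ne0. \tag{26}
$$

To prove this, put $v_Q=2^{|Q|+1}\|\Psi_Q\|_\infty$. Call a family of sets connected if its intersection graph is connected. The sum of $\prod v_Q$ over connected families covering $i$ is at most $1$. Indeed, removing a set $Q\ni i$ leaves connected families attached to distinct points of $Q$. Induction on the size of the family therefore bounds the sum by $\sum_{Q\ni i}v_Q2^{|Q|}\le1$.

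Now let $\mathcal Z(I)=\mathbb E\exp\sum_{Q\subset I}\Psi_Q$. Expand $\prod_Q(1+(e^{\Psi_Q}-1))$, and separate the connected family $\mathcal Q$ that covers $i$. This gives

$$
\mathcal Z(I)=\mathcal Z(I\setminus i)+\sum_{\mathcal Q}w(\mathcal Q)\,\mathcal Z\big(I\setminus\textstyle\bigcup\mathcal Q\big),\qquad|w(\mathcal Q)|\le\prod_{Q\in\mathcal Q}2\|\Psi_Q\|_\infty .
$$

We prove $|\mathcal Z(I)|\ge\frac12|\mathcal Z(I\setminus i)|$ by induction on $|I|$. The induction hypothesis gives $|\mathcal Z(I\setminus\bigcup\mathcal Q)|\le2^{|\bigcup\mathcal Q|-1}|\mathcal Z(I\setminus i)|$. So the sum over $\mathcal Q$ has modulus at most $\frac12|\mathcal Z(I\setminus i)|$, as required. Since $\mathcal Z(\varnothing)=1$, (26) follows.

To apply (26), choose a level $b'=b+O(1)$, $b'\ge b$, with $\lambda_{b'}M\le1/16$. Under $\mathbb E_*$, the balls $B\subset O$ of this level carry independent configurations, and $H_B\ge1/M$. Hence

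$$
g_B(E)=p^{-b'}\langle1,(H_B-E)^{-1}1\rangle=\sum_{i\ge0}g_{B,i}E^i,\qquad0\le g_{B,i}\le M^{i+1}.
$$

Put $K_{BB'}=p^{b'}\rho(x,y)$ for $x\in B$, $y\in B'\ne B$, and $K_{BB}=0$. The row sums of $K$ are at most $\lambda_{b'}$. The averages $\bar u$ of $(H_O-E)^{-1}r$ over the balls satisfy $\bar u=g(r+K\bar u)$, where $g$ is the diagonal matrix of the $g_B(E)$. Thus

$$
R(E)=|A|p^{b'}\sum_{l\ge0}\langle r,g(Kg)^lr\rangle,
$$

with the scalar product now taken over balls.

Iterating $\Delta=R(\lambda(A)-\Delta)$ from $\Delta=0$ gives a power series in the variables $g_{B,i}$. To majorize it, replace $g_B(E)$ by $z_BM/(1-ME)$, obtaining a function $\hat R$, and iterate $\hat\Delta=\hat R(\lambda(A)+\hat\Delta)$.

For $0\le z_B\le4$ and $0\le E\le1/(2M)$, the new matrix $g$ is at most $8M$, and $Kg$ has row sums at most $1/2$. Summing the geometric series gives

$$
\hat R\le CM\varepsilon^2,\qquad\partial_E\hat R\le CM^2\varepsilon^2\le\tfrac12,\qquad z_B\partial_{z_B}\hat R\le C|A|p^{b'}M(\max r)^2 .
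$$

Both iterations are therefore contractions, and the series converges absolutely to $\Delta$. Also, $z_B\partial_{z_B}\hat\Delta$ is at most twice the last bound.

Let $\Psi_Q$ be the sum of the monomials of $t\Delta$ that involve exactly the balls in $Q$. Then

$$
\sum_{Q\ni B}4^{|Q|}\|\Psi_Q\|_\infty\le t\,z_B\partial_{z_B}\hat\Delta\Big|_{z\equiv4}\le\omega,\qquad\omega=Cn^{2+2\alpha}p^{-\alpha n}.
$$

By (26), the function $\Lambda(\zeta)=\ln\mathbb E_*e^{\zeta t\Delta}$ is analytic for $|\zeta|\le1/(2\omega)$. By (17), $\operatorname{Re}\Lambda\le Cp^n$ in this disc. The Borel–Carathéodory inequality bounds its Taylor coefficients:

$$
|\Lambda^{(i)}(0)|/i!\le Cp^n(2\omega)^i. \tag{27}
$$

Thus the terms with $i>1/\alpha$ contribute $o(1)$ to $\Lambda(1)$.

Finally, $0\le tE_A\le Cp^n$, and the conditioning in $\mathbb E_*$ fails with probability at most $p^Ne^{-c_1n^2}$. Removing it changes each fixed cumulant of $tE_A$ by $o(1)$.

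Let $\kappa_i(n,k)$ be the $i$-th cumulant of $E_A$, without conditioning, for a set of type $k$. Put $i_\alpha=\max\{1,\lfloor1/\alpha\rfloor\}$. We have proved that, **for every $\alpha>0$,**

$$
S(t)=(1+o(1))\sum_{k=1}^p\binom{p-1}{k-1}q^{kp^n}\exp\left\{\sum_{i=1}^{i_\alpha}\frac{(-t)^i}{i!}\kappa_i(n,k)\right\}. \tag{28}
$$

On each time interval defined by (10), the survival probability is therefore asymptotically a sum of $p$ exponentials of polynomials in $t$.

### The first correction

The mean lifetime $\tau=\int_0^\infty S(s)\,ds$ is finite by (25), and so is $\int_0^\infty sS(s)\,ds$. Put

$$R_0=|A|\sum_Br_B^2\langle1,H_B^{-1}1\rangle,$$

where $B$ runs over the balls of level $n$ in $O$, and $r_B$ is the value of $r$ on $B$. In the absence of poor blocks,

$$
R_0\le R(0)\le\Delta\le(1+C\varepsilon M)R_0 .
$$

The first inequality follows by killing the walk when it leaves its ball. The last follows from (6), because $L_B+V\ge1/M$ implies $L_B+V-\lambda(A)\ge(1-C\varepsilon M)H_B$.

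By (5),

$$
\tau\ge p^{-n}\mathbb E\langle1,H_B^{-1}1\rangle=\int_0^\infty e^{-s\lambda_n}S_n(s)\,ds\ge\int_0^\infty e^{-s\lambda_n}S(s)\,ds\ge\tau-C\lambda_n .
$$

The cells outside $B_N$ contribute $o(1)$ to $t\sigma(A)$. Since $tR_0\le Cp^n$ for every configuration, the conditioning is again negligible. Hence

$$t\kappa_1=t\lambda(A)-t\tau\sigma(A)+O\big(n^{2\alpha}p^{n(1-2\alpha)}\big)+o(1).$$

Substituting this in (28) and summing the series for $\sigma(A)$ in (12), we obtain, **for $\alpha>1/2$,**

$$
S(t)=(1+o(1))\sum_{k=1}^p\binom{p-1}{k-1}\exp\big\{-\nu kp^n-t\lambda_{n,k}+t\tau\sigma_{n,k}\big\}, \tag{29}
$$

$$
\lambda_{n,k}=\lambda_{n+1}+(p-k)p^n\rho_{n+1},\qquad\sigma_{n,k}=kp^{2n}\rho_{n+1}^2\Big(p-k+\frac{p-1}{p^{1+2\alpha}-1}\Big).
$$

For $\alpha\le1/2$, estimate (27) shows that (29) holds up to a factor $\exp O(n^6p^{n(1-2\alpha)})$. In this range we have bounded the higher cumulants in (28), but have not evaluated them in closed form.

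Since $t\sigma_{n,k}\asymp p^{n(1-\alpha)}$ for every $k$, comparison with (24) gives

$$
\ln\frac{S(t)}{\Pi(t)}\asymp t^{(1-\alpha)/(1+\alpha)}\qquad(0<\alpha\le1). \tag{30}
$$

Thus, on the linear landscape, **the product formula (1) holds if and only if $\alpha>1$.**

### Kinetic modes

Summing up, the long-time kinetics has three modes.

At low temperatures, $\alpha>1$, the strengths of the sinks drop out of the asymptotics. The effective reaction rate is a staircase of Fermi functions:

$$
-\frac{S'(t)}{S(t)}=(1+o(1))\,(p-1)\sum_{m\ge1}\frac{p^{m-1}\rho_m}{1+\exp\{p^{m-1}(t\rho_m-\nu)\}}. \tag{31}
$$

To justify differentiating (1), note that $\ln S$ is convex, being the limit of the convex functions $\ln S_m$. Also, $-(\ln\Pi)'\asymp\varepsilon$ and $(\ln\Pi)''=O(\varepsilon^2)$. Comparing difference quotients over intervals of length $\vartheta/\varepsilon$, and then letting $\vartheta\to0$, gives (31). The steps occur at the times $\nu/\rho_m$ and have relative width of order $p^{-m}$. At each step the occupied basin grows by one level.

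For $1/2<\alpha\le1$, excursions from the basin become visible. The system jumps to $y$ at rate $r(y)$, lives outside for a mean time $\tau$, and meanwhile returns at rate $|A|r(y)$. This is the meaning of the term $t\tau\sigma_{n,k}$ in (29), through which alone the sink strengths enter. For $\alpha<1$, the second difference of this term in $k$ tends to $-\infty$. The types $k=1,\dots,p$ then dominate one after another, so each transition between levels splits into $p-1$ transitions.

For $\alpha\le1/2$, formula (28) also involves the fluctuations of the sinks around the basin. It retains one further cumulant each time $1/\alpha$ reaches an integer.
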